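\documentclass[conference]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\one}{\mathbf{1}}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\pa}{\mathbin{\|}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\inj}[1]{\lceil #1\rceil}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\ex}{\mathrel{\#}}
\newcommand{\ax}[1]{\textup{(}\ensuremath{#1}\textup{)}}
\newcommand{\axPC}{\ax{{\oplus}{\to}\nabla}}

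\begin{document}

\title{Completeness of the Tensor-Plus Calculus\\ by Linearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Tensor-Plus Calculus of Chardonnet, de Visme, Valiron and Vilmart
is a graphical language for pairing and branching, with weights in a
commutative semiring. We give a short proof that its equational theory
is complete, over every commutative semiring, with and without the
Unit generator. The Contraction defines a sum of diagrams. We show
that precomposition by any functional diagram distributes over sums
that have a single output wire. Completeness then reduces to
evaluating each generator on basis states. The proof starts from the
axioms, and leaves two of them unused.
\end{abstract}

\section{Introduction}

In most graphical languages, two parallel wires have a fixed meaning:
they carry either a pair or an alternative. Languages that offer both
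readings usually mark the difference, by means of
sheets~\cite{sheets}, tapes~\cite{tapes} or worlds~\cite{worlds}. The
Tensor-Plus Calculus of Chardonnet, de Visme, Valiron and
Vilmart~\cite{TP} uses no such mark. Each wire may be active or idle,
and the surrounding nodes decide which combinations can occur.

The main theorem of~\cite{TP} is completeness: diagrams with the same
semantics are provably equal. As for the Many-Worlds
Calculus~\cite{worlds} and the ZW-calculi~\cite{zw,zwmin}, it is
proved through a normal form. Here the normal form is costly. One
develops spiders, $n$-ary disjunctions of wires and conjunctions of
disjunctions, flattens every object into wires of unit type, and then
composes matrix-shaped diagrams in sequence and in parallel. This
takes more than forty numbered statements~\cite[App.~D--F]{TP}. We
know of no other proof.

For languages with a primitive sum of morphisms there is a classical
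shortcut. Composition is bilinear, so a morphism is determined by its
matrix coefficients~\cite{maclane,petric}. This paper makes that
shortcut available in the Tensor-Plus Calculus.

\subsection{Strategy of the proof.}
The Contraction and its mirror image give a sum $f+g$ of diagrams, by
the convolution formula familiar from Hopf algebras~\cite{sweedler}.
Composition does not always distribute over this sum. We prove that
$(f+g)d=fd+gd$ does hold for functional diagrams \emph{when $f$ and
$g$ have a single output wire}.

The reason is that $f$ and $g$ then compete for one output, so an
input of $f$ and an input of $g$ are never active together. We
formalize this as follows: two inputs are \emph{exclusive} if adding
a tensored pair to them has no effect. With this definition,
exclusivity travels upward through each generator by a short
calculation involving one other wire. The rest is linear algebra.

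Some ingredients come from~\cite{TP}: the map $\Psi$ packing two wires
into one, several small identities, and the idea of trading Units for
an extra summand $\one$. Our propagation lemma is the counterpart of
their lemma that disjunctions of wires pass through generators. We
prove all the derived equations that we use.

\subsection{Contributions and outline.}
The paper contains:
\begin{itemize}
\item a linearity property of the equational theory
  (Proposition~\ref{prop:lin});
\item a proof of completeness based on it, for the functional
  fragment (Theorem~\ref{thm:fun}) and the whole calculus
  (Theorem~\ref{thm:full}), which does not use the axioms
  \ax{X\oplus} and \ax{X{\oplus}\nabla} of~\cite{TP}.
\end{itemize}
Sections~\ref{sec:lang} and~\ref{sec:sem} recall the language and its
semantics. Section~\ref{sec:eq} lists the axioms and deduces
completeness from three propositions. The appendices prove these
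propositions and treat the Unit.

\section{The Language}\label{sec:lang}

Fix a commutative semiring $R$.

\subsection{The Wires}
The calculus is a colored PROP with colors
\[A,B::=\nil\mid\one\mid A\oplus B\mid A\otimes B.\]
Its objects $\X,\Y,\dots$ are lists $A_1\pa\cdots\pa A_k$, the empty
one being $\varnothing$. Let $\approx$ be the congruence on colors
generated by the associativity and unit laws of $(\oplus,\nil)$ and
$(\otimes,\one)$.

\subsection{The Diagrams}
We write diagrams as terms: $ed$ means $d$ followed by $e$, and $1$
is any identity. Besides the Swap $\sigma$, the generators are
\[\begin{array}{ll}
\text{Tensor} & t:A\pa B\to A\otimes B\\
\text{Plus} & p:A\pa B\to A\oplus B\\
\text{Contraction} & \nabla:A\pa A\to A\\
\text{Null} & n:\varnothing\to A\\
\text{Adapter} & a:A\to A'\quad(A\approx A')\\
\text{Scalar} & [s]:A\to A\quad(s\in R)\\
\text{Unit} & u:\varnothing\to\one
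\end{array}\]
and their up-down mirror images. The mirror of $d$ is $\bar d$, and
$\Delta=\bar\nabla$. The mirror of $[s]$ is $[s]$, and that of an
Adapter is the opposite Adapter. A diagram is \emph{functional} if it
contains neither $u$ nor $\bar u$.

We extend $\nabla$, $\Delta$, $n$ and $\bar n$ to all objects wire by
wire, so that $\nabla_{A\pa B}=(\nabla\pa\nabla)(1\pa\sigma\pa1)$.
For $f,g:\X\to\Y$ we put
\[f+g=\nabla_{\Y}(f\pa g)\Delta_{\X},\qquad 0=n_{\Y}\bar n_{\X}.\]
We also use the abbreviations
\begin{gather*}
T=\bar tt,\qquad P=\bar pp,\\
\rho=at:A\pa\one\to A,\qquad \lambda=at:\one\pa A\to A,\\
i_1=1\pa n,\quad i_2=n\pa1,\quad \iota_k=p\,i_k,\quad
\pi_k=\bar\iota_k.
\end{gather*}

\section{The Semantics}\label{sec:sem}

Each color has a finite \emph{basis}. That of $\nil$ is empty and
that of $\one$ is $\{*\}$. For $x$ and $y$ ranging over the bases of
$A$ and $B$, the basis of $A\oplus B$ consists of the $\inn_1x$ and
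$\inn_2y$, and that of $A\otimes B$ of the $x\otimes y$. A
\emph{configuration} of an object assigns to each wire a basis
element or the symbol $\circ$ (idle). The all-idle configuration is
the \emph{vacuum}.

A diagram $d:\X\to\Y$ has a matrix $\sem d=(d_{yx})$ over $R$, indexed
by configurations. Composition is the matrix product, $\pa$ is the
Kronecker product, mirroring is transposition, and $\sigma$ exchanges
two entries. The other generators act by
\[\begin{array}{ll}
t:& (x,y)\mapsto x\otimes y\\
p:& (x,\circ)\mapsto\inn_1x,\quad(\circ,y)\mapsto\inn_2y\\
\nabla:& (x,\circ)\mapsto x,\quad(\circ,x)\mapsto x\\
a:& x\mapsto x'\\
{[s]}:& x\mapsto s\,x\\
u:& \text{vacuum}\mapsto\circ+*.
\end{array}\]
Here $x\mapsto x'$ is the rebracketing bijection. It preserves the
lexicographic order of the bases, so it depends only on $A$ and $A'$.
The generators $t,p,\nabla,n,a,[s]$ send vacuum to vacuum, and all
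other unlisted configurations to zero. Hence, for functional $d$, the
vacuum row and column vanish except for a $1$ where they meet.

This is the semantics of~\cite[Sec.~III]{TP} in coordinates. There the
target is any semiadditive category $\mathbf H$ with a distributive
symmetric monoidal structure and $\mathbf H(\one,\one)\cong R$. By
distributivity, an object is interpreted as a biproduct of copies of
$\one$, one per non-vacuum configuration. The whole calculus adds one
copy for the vacuum. Morphisms between such biproducts are matrices
over $R$. So, whatever $\mathbf H$ is, two diagrams have the same
interpretation exactly when they have the same matrix.

\section{The Equational Theory}\label{sec:eq}

\begin{figure*}
\small
\[\renewcommand{\arraystretch}{1.25}
\begin{array}{ll@{\qquad}ll}
\ax{\otimes} & t\bar t=1 &
\ax{\oplus} & p\bar p=1\\
\ax{\bot} & p\bar t=0 &
\ax{0} & 1_{\nil}=0\\
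\ax{\mathrm{mix}} & T+P=1 &
\ax{N\otimes} & (1\pa t)(\bar t\pa1)=\bar t\,a\,t\\
\axPC & p=\rho(p\pa\nabla_{\one})(1\pa\sigma\pa1)(\bar\rho\pa\bar\rho) &
\ax{\nabla\otimes} &
 t(\nabla\pa1)=\nabla(t\pa t)(1\pa\sigma\pa1)(1\pa1\pa\Delta)\\
\ax{\alpha\nabla} & \nabla(\nabla\pa1)=\nabla(1\pa\nabla) &
\ax{\sigma\nabla},\ax{\rho\nabla} & \nabla\sigma=\nabla,\quad\nabla(1\pa n)=1\\
\ax{a},\ax{aa} & a_{A,A}=1,\quad aa=a &
\ax{\lambda\rho\otimes} & t_{\one,A}\,\sigma=a\,t_{A,\one}\\
\ax{{\otimes}a} & t(a\pa a)=at &
\ax{{\oplus}a} & p(a\pa a)=ap\\
\ax{\alpha\otimes} & at(t\pa1)=t(1\pa t) &
\ax{\alpha\oplus} & ap(p\pa1)=p(1\pa p)\\
\ax{\rho\oplus} & p(1\pa n_{\nil})=a &
\ax{\lambda\oplus} & p(n_{\nil}\pa1)=a\\
\ax{R_0},\ax{R_1} & [0]=0,\quad[1]=1 &
\ax{R_+} & [r]+[s]=[r+s]\\
\ax{{\otimes}R} & t([r]\pa[s])=[rs]t &
\ax{Ra} & a[s]=[s]a
\end{array}\]
\[\renewcommand{\arraystretch}{1.25}
\begin{array}{lll}
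\ax{{\otimes}0},\ax{{\oplus}0},\ax{\nabla0},\ax{00},\ax{0a},\ax{0R}
 & \gamma n=n & \text{for }\gamma=\bar t,\bar p,\Delta,\bar n,a,[s]\\
\ax{{\otimes}\nabla},\ax{\nabla a},\ax{\nabla R}
 & \gamma\nabla=\nabla(\gamma\pa\gamma) & \text{for }\gamma=\bar t,a,[s]\\
\ax{{\oplus}\nabla},\ax{\nabla\nabla}
 & \gamma\nabla=\nabla(\gamma\pa\gamma)P & \text{for }\gamma=\bar p,\Delta
\end{array}\]
\caption{The functional axioms that we use, for all colors and
together with their mirror images. Names follow~\cite{TP}, with $a$
standing for the Adapter.}
\label{fig:ax}
\end{figure*}

From now on, an equality between diagrams means provable equality,
written $\equiv$ in~\cite{TP}. It is generated by the PROP laws,
Fig.~\ref{fig:ax} and, for the whole calculus, the three axioms of
Section~\ref{sec:general}. The theory is closed under mirroring, so we
use mirrored statements freely.

\begin{remark}\rm
The axioms of~\cite{TP} are displayed as pictures, which we could not
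consult. We reconstructed their term forms from the descriptions,
matrix computations and derivations in the text
of~\cite[Sec.~IV, App.~C--E]{TP}. Our proofs use exactly the equations
displayed here.
\end{remark}

Each axiom is sound, as one sees by applying both sides to a
configuration; see also~\cite[Prop.~IV.1]{TP}. We need soundness only
for the Unit.

\subsection{The Functional Fragment}

In this subsection all diagrams are functional. As $(\nabla,n)$ is a
commutative monoid, $+$ is associative and commutative with unit $0$.

\begin{proposition}[Linearity]\label{prop:lin}
Let $A$ be a color. For $f,g:\Y\to A$ and $d:\X\to\Y$, we have
$(f+g)d=fd+gd$ and $0d=0$. Dually, for $f,g:A\to\X$, we have
$d(f+g)=df+dg$ and $d0=0$.
\end{proposition}

\begin{example}\rm
The restriction to a color matters. The identity of $A\pa B$ is
$(1\pa0)+(0\pa1)$, yet each summand sends $\bar t$ to $0$.
\end{example}

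\begin{proposition}[Decomposition]\label{prop:dec}
Every object $\X$ has a diagram $m_{\X}$ from $\X$ to a color with
$\bar m_{\X}m_{\X}=1$. The identity of every color $A$ is a finite sum
$\sum_iv_iw_i$ with $w_i:A\to\one$ and $v_i:\one\to A$.
\end{proposition}

Let $\delta=\bar\rho_{\one}:\one\to\one\pa\one$. Basis elements of $A$
give \emph{basis states} $\one\to A$, defined by
\[\ket*=1,\quad\ket{\inn_kx}=\iota_k\ket x,\quad
\ket{x\otimes y}=t(\ket x\pa\ket y)\delta.\]
For a configuration $x=(x_1,\dots,x_l)$ with $k\ge1$ active wires, put
$\ket x=(\ket{x_1}\pa\cdots\pa\ket{x_l})\delta_k$. Here $\ket\circ$
stands for $n$, $\delta_1=1$, and $\delta_{k+1}=(\delta_k\pa1)\delta$.

\begin{proposition}[Evaluation]\label{prop:ev}
For every $d:\X\to\Y$, we have $d\ket x=\sum_y\ket y[d_{yx}]$, where
$x$ and $y$ range over non-vacuum configurations. In particular,
$d=[d_{**}]$ for $d:\one\to\one$.
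\end{proposition}

Linearity is proved in Appendix~\ref{app:lin}, and the other two
propositions in Appendix~\ref{app:ev}.

\begin{theorem}[Completeness]\label{thm:fun}
Functional diagrams $d,e:\X\to\Y$ with $\sem d=\sem e$ are provably
equal from Fig.~\ref{fig:ax}.
\end{theorem}
\begin{proof}
Replacing $d$ by $m_{\Y}d\,\bar m_{\X}$, and likewise $e$, we may
assume that $\X$ and $\Y$ are colors. Decompose their identities as
$\sum_iv_iw_i$ and $\sum_jv'_jw'_j$. By linearity,
\[d=\sum_{i,j}v'_j\,(w'_j\,d\,v_i)\,w_i,\]
and likewise for $e$. The diagrams $w'_jdv_i$ and $w'_jev_i$ have type
$\one\to\one$ and the same matrix. They are equal by
Proposition~\ref{prop:ev}.
\end{proof}

In particular, the sound axioms \ax{X\oplus} and \ax{X{\oplus}\nabla}
of~\cite{TP}, which we omitted, follow from Fig.~\ref{fig:ax}.

\subsection{The Whole Calculus}\label{sec:general}

The Unit obeys three more axioms and their mirror images:
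\[\begin{array}{ll}
\ax{\rho\otimes} & \rho(1\pa u)=1,\\
\ax{10} & \bar nu=1_{\varnothing},\\
\ax{\mathrm{Can}} & C_s=C_{s'}\quad\text{whenever }s+1=s'+1,
\end{array}\]
where $C_s=(1\pa\bar u\nabla)(\sigma\pa[s])(1\pa\Delta u):\one\to\one$.

\begin{theorem}\label{thm:full}
Any two diagrams $d,e:\X\to\Y$ with $\sem d=\sem e$ are provably
equal.
\end{theorem}

Appendix~\ref{app:unit} deduces this from the functional case.

\section{Conclusion}

The graphical content of completeness lies in one fact: exclusivity of
two wires propagates through every functional diagram. This gives
linearity, after which diagrams can be compared one coefficient at a
time. The argument dispenses with two axioms. We have not determined
whether the remaining ones are independent.

\appendices

\section{Elementary Identities}\label{app:el}

Until Appendix~\ref{app:unit}, all diagrams are functional. The monoid
laws give $\Delta=i_1+i_2$. The Adapter axioms and \ax{\otimes} give
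\[\rho\bar\rho=1,\quad\lambda\bar\lambda=1,\quad
\bar\rho\rho=T,\quad\bar\lambda\lambda=T,\quad\rho=\lambda\sigma.\]

Call $d$ a \emph{homomorphism} if $d\nabla=\nabla(d\pa d)$, and a
\emph{cohomomorphism} if $\bar d$ is a homomorphism. Whatever the
objects, a homomorphism satisfies $d(f+g)=df+dg$, and a cohomomorphism
satisfies $(f+g)d=fd+gd$. Homomorphisms are closed under both
compositions. They include $\sigma$, $\nabla$ and $n$ by the PROP and
monoid laws, $\bar n$ by \ax{\nabla0}, and $\bar t$, $a$, $[s]$ by
Fig.~\ref{fig:ax}.

\begin{lemma}\label{lem:null}
The following hold.
\begin{enumerate}
\item[(a)] $dn=n$ and $\bar nd=\bar n$ for all $d$. So $d0=0=0d$.
\item[(b)] $t\,i_k=0$ and $P\,i_k=i_k$.
\item[(c)] $\nabla P=\nabla$ and $\nabla\bar t=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) It suffices to check $dn=n$ on generators. The cases that are not
axioms are $t(n\pa n)=t\bar tn=n$ and $p(n\pa n)=p\bar pn=n$.

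(b) We have $t(n\pa1)=t([0]n\pa[1])=[0]t(n\pa1)=0$, and similarly on
the other side. As $i_k$ is a cohomomorphism,
$i_k=(T+P)i_k=0+Pi_k$.

(c) Apply the homomorphism $1\pa\bar n$ to both sides of
\ax{\nabla\nabla} to get $\nabla=\nabla P$. Then use \ax{\bot}.
\end{proof}

\begin{lemma}\label{lem:ten}
Let $\tau=t\sigma\bar t$.
\begin{enumerate}
\item[(a)] $\sigma\bar t=\bar t\tau$ and $t\sigma=\tau t$.
\item[(b)] The left-right reflection of \ax{\nabla\otimes} holds.
\item[(c)] For $f,g:\X\to A$, we have
  $t((f+g)\pa1)=t(f\pa1)+t(g\pa1)$, and likewise on the second input.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take $\one$ as the middle color in \ax{N\otimes}, and cancel
Adapters with \ax{{\otimes}a}. Together with the mirror image, this
gives
\[(1\pa\lambda)(\bar\rho\pa1)=T=(\rho\pa1)(1\pa\bar\lambda).\]
Since $\rho=\lambda\sigma$, conjugation by $\sigma$ turns the left
expression into the right one. Thus $\sigma T=T\sigma$, and
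$\sigma\bar t=\sigma T\bar t=T\sigma\bar t=\bar t\tau$. The second
equation is the mirror image.

(b) The diagram $\bar t\tau=\sigma\bar t$ is a homomorphism, and
$\bar t$ is a left-invertible homomorphism. So $\tau$ is a
homomorphism. Apply $\tau$ to both sides of \ax{\nabla\otimes} and use
$\tau t=t\sigma$.

(c) Precompose \ax{\nabla\otimes} with $((f\pa g)\Delta)\pa1$, and
argue likewise with its reflection.
\end{proof}

\section{Exclusive Wires and Linearity}\label{app:lin}

\subsection{Exclusive Wires}

For $v:\V\to\X$, let $\inj v=\nabla_{\X}(v\pa1_{\X}):\V\pa\X\to\X$.
This diagram merges the outputs of $v$ into the wires $\X$. We say
that $h:\X\to\W$ \emph{kills} $v$ if $h\inj v=\bar n_{\V}\pa h$. Three
rules follow.
\begin{enumerate}
\item[(K1)] Every $h$ kills $0$. If $h$ kills $v$ and $v'$, it kills
  $v+v'$ and every $vf$.
\item[(K2)] If $h$ kills $v\pa n_{\Z}$, then
  $h((v+w)\pa1_{\Z})=h(w\pa1_{\Z})$.
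\item[(K3)] If $g$ is a homomorphism and $h$ kills $gv$, then $hg$
  kills~$v$.
\end{enumerate}
Indeed, $\bar nf=\bar n$, and the monoid laws give
\begin{gather*}
\inj0=\bar n\pa1,\qquad\inj{vf}=\inj v(f\pa1),\\
\inj{v+v'}=\inj v(1\pa\inj{v'})(\Delta\pa1),\\
\inj{v\pa n}=\inj v\pa1,\qquad v+w=\inj v(1\pa w)\Delta,
\end{gather*}
while $g\inj v=\inj{gv}(1\pa g)$ for a homomorphism $g$.

\begin{definition}
For distinct wires $i,j$ of $\X$, let
$\bar t_{ij}:A_i\otimes A_j\to\X$ be $\bar t$ on these two wires and
$n$ on the others. The inputs $i$ and $j$ of $h:\X\to\W$ are
\emph{exclusive}, written $i\ex j$, if $h$ kills $\bar t_{ij}$.
\end{definition}

The relation is symmetric by Lemma~\ref{lem:ten}(a) and (K1). Since
$\inj{\bar t_{ij}}$ touches only the wires $i$ and $j$, the relation
persists when we postcompose $h$, put a diagram beside it, or
precompose it on other wires.

\begin{lemma}\label{lem:ex}
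\begin{enumerate}
\item[(a)] If $i\ex j$ in $h$, then precomposing with $P$ on the wires
  $i,j$ does not change $h$.
\item[(b)] The two inputs of $\nabla_A$ are exclusive.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Insert $1=\bar tt+P$ on these wires, and use (K1) and (K2).
(b) Use (K3): $\nabla$ is a homomorphism, and the identity kills
$\nabla\bar t=0$.
\end{proof}

\begin{lemma}[Propagation]\label{lem:prop}
Let $h:\Y\pa C\pa\Z\to\W$ and $d:\X\to\Y$, and call $c$ the displayed
wire of color $C$.
\begin{enumerate}
\item[(a)] If every wire of $\Y$ is exclusive with $c$ in $h$, then
  every wire of $\X$ is exclusive with $c$ in $h(d\pa1\pa1)$.
\item[(b)] For $d=\bar t$, it suffices that one of the two wires of
  $\Y$ be exclusive with $c$.
\item[(c)] The two inputs of $p$ are exclusive.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to treat generators $d$. The Swap and $n$ need no
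argument. The wires $\Z$ are never touched, so we omit them.

\emph{1) The generators $a$, $[s]$, $\nabla$ and $\bar n$.}
These are homomorphisms. For an input $i$ of $d$, the diagram
$(d\pa1)\bar t_{ic}$ equals $\bar ta$, $\bar t[s]$, $\bar t$ and $0$
respectively. Each is killed by $h$, and (K3) applies.

\emph{2) The generator $\bar t$, with claim (b).}
Call its outputs $1,2$, and suppose $2\ex c$. By (K3) it suffices that
$h$ kill $(\bar t\pa1)\bar t$, which is $(1\pa\bar t)\bar ta$ by
\ax{\alpha\otimes}. The diagram $\inj{1\pa\bar t}$ merges a wire into
$1$ and merges $\bar t$ into $2,c$. The hypothesis replaces the latter
operation by $\bar n$, so $h\inj{1\pa\bar t}=h\inj{1\pa0}$. By
Lemma~\ref{lem:null}(b),
\[h\inj{(1\pa\bar t)\bar t}=h\inj{(1\pa0)\bar t}=h\inj0=\bar n\pa h.\]
If $1\ex c$, put $c$ on the left and reflect the argument.

\emph{3) The generator $t:A\pa B\to A\otimes B$.}
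Put $c$ on the left and let $N=C\otimes A$. To treat the input $A$, we
push its Contraction through $t$ by \ax{\nabla\otimes}:
\[(1_C\pa t)(\inj{\bar t}\pa1_B)=\inj v\,(1_{N\pa B}\pa1_C\pa t)\,\kappa.\]
Here $v=(1_C\pa t)(\bar t\pa1_B)$, and $\kappa$ applies $\Delta$ to $B$
and moves one copy next to $N$. By \ax{N\otimes}, $v=\bar tat$, so $h$
kills $v$. Composing with $h$ therefore puts $\bar n$ on $N$ and on
that copy of $B$. As $(\bar n\pa1)\Delta=1$, what remains is
$\bar n_N\pa h(1\pa t)$, as required. The input $B$ is treated by
reflection, using Lemma~\ref{lem:ten}(b).

By cases 1--3, exclusivity with $c$ passes from the output of $\rho$
or $\lambda$ to both inputs, and from \emph{either} output of
$\bar\rho$ or $\bar\lambda$ to the input.

\emph{4) The generator $p$, with claim (c).}
Rewrite $p$ by \axPC{} and follow the wires of color $\one$ upward.
Exclusivity with $c$ passes through $\rho$, then $\nabla_{\one}$, then
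each $\bar\rho$. For (c), the inputs of $\nabla_{\one}$ are exclusive
with each other, and this passes through the two copies of $\bar\rho$
in turn.

\emph{5) The generator $\Delta$.}
We first show that exclusivity passes through $P:A\pa B\to A\pa B$.
Let $L=\bar\lambda\pa1_B$ and $P'=1_{\one}\pa P$. By (c) and cases
1--3, the inputs $A$ and $B$ are exclusive both in $P'L$ and in
$P\bar L$. Lemma~\ref{lem:ex} gives
\[P'L=P'LP,\qquad P\bar L=P\bar LP'.\]
The mirror of the second equation is $LP=P'LP$. Hence $LP=P'L$ and
$P=\bar LP'L$. In this expression a wire of color $\one$ runs from
$\bar\lambda$ to $\lambda$, bypassing $P$. It carries exclusivity with
$c$ from the output $A$ to the input $A$. The same argument with
$1_A\pa\bar\rho$ handles $B$.

Now call $1,2$ the outputs of $\Delta$. By the above, $1\ex c$ and
$2\ex c$ still hold in $h'=h(P\pa1)$. By (K1), $h'$ kills
\[v=(\Delta\pa1)\bar t=\bar t_{1c}+\bar t_{2c},\]
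where we used $\Delta=i_1+i_2$ and the mirror of
Lemma~\ref{lem:ten}(c). The mirror of \ax{\nabla\nabla} is
$\Delta\nabla=P\nabla(\Delta\pa\Delta)$. Therefore
\[h(\Delta\pa1)\inj{\bar t}=h'\inj v(1\pa\Delta\pa1)
=\bar n\pa h'(\Delta\pa1),\]
and $h'(\Delta\pa1)=h(\Delta\pa1)$ because $P\Delta=\Delta$.

\emph{6) The generator $\bar p$.}
Rewrite $\bar p$ by the mirror of \axPC{} and again follow the wires
of color $\one$: through both copies of $\rho$, then $\Delta_{\one}$,
then $\bar\rho$.
\end{proof}

\subsection{Linearity}

\begin{lemma}\label{lem:p}
The Plus is a homomorphism. In particular,
$p=\nabla(\iota_1\pa\iota_2)$.
\end{lemma}
\begin{proof}
The four inputs of $h=p\nabla_{A\pa B}$ are pairwise exclusive. Two
inputs of the same Contraction are so by Lemma~\ref{lem:ex}(b), and
the other pairs by Lemma~\ref{lem:prop}(c) and (a). By propagation,
the two inputs of $h(\bar p\pa\bar p)$ are exclusive too. Thus, by
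Lemma~\ref{lem:ex}(a) and \ax{{\oplus}\nabla},
\begin{align*}
h&=h(P\pa P)=h(\bar p\pa\bar p)P(p\pa p)\\
 &=p\bar p\,\nabla(p\pa p)=\nabla(p\pa p).
\end{align*}
Precompose with $i_1\pa i_2$ for the second claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lin}]
Lemma~\ref{lem:null} handles $0$. For sums, it suffices to treat
$d=\gamma\pa1$ with $\gamma$ a generator, since permutations are
cohomomorphisms. Let $h=\nabla_A(f\pa g)$. By Lemma~\ref{lem:ex}(b)
and propagation through $f$ and then $g$, every input of $f$ is
exclusive in $h$ with every input of $g$. We must show that
$h\Delta d=h(d\pa d)\Delta$.

If $\gamma$ is one of $t,\bar p,\Delta,n,\bar n,a,[s]$, then $d$ is a
cohomomorphism and we are done.

If $\gamma$ is $p$ or $\nabla$, the mirrors of \ax{{\oplus}\nabla} and
\ax{\nabla\nabla} read $\Delta\gamma=P(\gamma\pa\gamma)\Delta$. This
$P$ joins an input of $f$ to an input of $g$, so $h$ absorbs it.

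There remains $\gamma=\bar t$. By the mirror of the case just proved,
applying $\Delta$ to an output wire distributes over sums whose domain
is a color. With $\Delta=i_1+i_2$ and the mirror of
Lemma~\ref{lem:ten}(c), we get
\[(\Delta\pa\Delta)\bar t=\sum_k(i_k\pa\Delta)\bar t
=\sum_{k,l}(i_k\pa i_l)\bar t.\]
Call $1,2$ the outputs going to $f$, and $1',2'$ those going to $g$.
The identity becomes
\[\Delta\bar t=(\bar t_{12'}+\bar t_{1'2})+(\bar t_{12}+\bar t_{1'2'}).\]
The first bracket is killed by $h$, so (K2) removes it. The second is
$(\bar t\pa\bar t)\Delta$.
\end{proof}

\section{Decomposition and Evaluation}\label{app:ev}

\subsection{Decomposing the Objects}

\begin{lemma}\label{lem:psi}
\begin{enumerate}
\item[(a)] The diagram $\Psi=\iota_1t+\iota_2p$ from $A\pa B$ to
  $(A\otimes B)\oplus(A\oplus B)$ satisfies $\bar\Psi\Psi=1$.
\item[(b)] If $f,g$ are diagrams between colors, then
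  $z=(f\pa g)\bar t$ satisfies $Tz=z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Lemma~\ref{lem:p}, $\Psi=p\Phi$ with $\Phi=(t\pa p)\Delta$. In
$\bar\Phi=\nabla_{A\pa B}(\bar t\pa\bar p)$, each output of $\bar p$
shares a Contraction with one output of $\bar t$. By
Lemma~\ref{lem:prop}(b) it is exclusive with the input of $\bar t$. By
Lemma~\ref{lem:prop}(a), the two inputs of $\bar\Phi$ are then
exclusive. So $\bar\Psi\Psi=\bar\Phi P\Phi=\bar\Phi\Phi=T+P=1$.

(b) The inputs of $p(f\pa g)$ are exclusive, so
$pz=p(f\pa g)P\bar t=0$. Also $pT=0$ and $tT=t$. By linearity,
$\Psi z=\iota_1tz=\Psi Tz$. Apply $\bar\Psi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dec}]
Take $m_{\varnothing}=n_{\nil}$ and $m_A=1$, and iterate $\Psi$ for
longer objects. We decompose identities by induction on the color. For
$\nil$, take the empty sum, by \ax{0}. The case $\one$ is trivial.
Lemma~\ref{lem:p} gives
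\[1_{A\oplus B}=p\bar p=\iota_1\pi_1+\iota_2\pi_2.\]
If $1_A=\sum_iv_iw_i$, then Lemma~\ref{lem:ten}(c), linearity and
Lemma~\ref{lem:psi}(b) give
\[1_{A\otimes B}=t\bar t
=\sum_i t(v_i\pa1)\bar\lambda\;\lambda(w_i\pa1)\bar t.\]
(For an empty sum, use Lemma~\ref{lem:null}(b).) In both formulas each
summand factors through $A$ or $B$. Insert the decomposition of that
color and expand by linearity.
\end{proof}

\subsection{Evaluating the Generators}

The axioms \ax{\alpha\otimes}, \ax{{\otimes}a}, \ax{{\otimes}R} and
\ax{Ra} give
\begin{gather}
\rho(t\pa1)=t(1\pa\rho),\qquad\rho(a\pa1)=a\rho,\label{eq:as}\\
\rho([r]\pa[s])=[rs]\rho.\label{eq:sc}
\end{gather}
By \eqref{eq:as} and $\rho=\lambda\sigma$, the map $\delta$ is
coassociative and cocommutative. So permutations act on basis states
as on configurations, and $\ket{x,z}=(\ket x\pa\ket z)\delta$ for
non-vacuum configurations $x$ and $z$.

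By \eqref{eq:sc}, $[r][s]\rho=\rho([r]\pa[s])=[rs]\rho$, so
$[r][s]=[rs]$. With linearity and \ax{R_0}, \ax{R_1}, \ax{R_+}, the
diagrams $\one\to\X$ form an $R$-semimodule under $v\mapsto v[s]$.
Postcomposition with any diagram is $R$-linear. So is
\begin{equation}\label{eq:pair}
v\mapsto(v\pa w)\delta=(1\pa w)(v\pa1)\delta.
\end{equation}
Indeed, $v\mapsto(v\pa1)\delta$ preserves sums, zero and scalars by
the mirrors of Lemma~\ref{lem:ten}(c), Lemma~\ref{lem:null}(b)
and~\eqref{eq:sc}.

\begin{lemma}\label{lem:unitor}
For a basis element $x$, we have $\rho(\ket x\pa1)\delta=\ket x$.
\end{lemma}
\begin{proof}
By induction on $x$. The case $*$ is $\rho\bar\rho=1$. The case
$x\otimes y$ reduces to the case $y$ by \eqref{eq:as} and
coassociativity. For $\inn_kx$, precompose \axPC{} with $i_k$ to get
$\iota_k=\rho(\iota_k\pa1)\bar\rho$. By the mirror of
Lemma~\ref{lem:psi}(b),
$\iota_k\rho=\rho(\iota_k\pa1)T=\rho(\iota_k\pa1)$, which reduces the
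claim to the case $x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ev}]
The claim holds for permutations, and it is stable under composition
by $R$-linearity. It passes from $\gamma$ to $\gamma\pa1$ on a
configuration $(x,z)$ as follows. If $x$ is the vacuum, use
$\gamma n=n$. If $z$ is the vacuum, postcompose with $1\pa n$.
Otherwise apply \eqref{eq:pair} with $w=\ket z$.

It remains to check the generators. Let $x,y$ be basis elements.
Lemma~\ref{lem:psi}(b) gives
$\ket{x,y}=T\ket{x,y}=\bar t\,\ket{x\otimes y}$, which settles
$\bar t$.
\begin{itemize}
\item The Tensor sends $\ket{x,y}$ to $\ket{x\otimes y}$ by
  definition. It sends $\ket{x,\circ}$ and $\ket{\circ,y}$ to $0$,
  since $t\,i_k=0$.
\item Both $p$ and $\nabla$ send $\ket{x,y}$ to $0$, since
  $p\bar t=0$ and $\nabla\bar t=0$. On the other basis states, use
  $p\,i_k=\iota_k$ and $\nabla i_k=1$.
\item $\bar p\,\ket{\inn_kx}=P\,i_k\ket x=i_k\ket x$.
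\item $\Delta=P\Delta=\bar p(\iota_1+\iota_2)$, so linearity gives
  $\Delta\ket x=\ket{x,\circ}+\ket{\circ,x}$.
\item There is nothing to check for $n$, and $\bar n\ket x=\bar n=0$
  is the empty sum.
\item By Lemma~\ref{lem:unitor}, \eqref{eq:sc} and its mirror,
  $[s]\ket x=\rho(\ket x\pa[s])\delta=\ket x[s]$.
\item The pairs $A\approx A'$ for which $a\ket x=\ket{x'}$ for all $x$
  form an equivalence relation by \ax{a} and \ax{aa}. It is a
  congruence by \ax{{\otimes}a} and \ax{{\oplus}a}. It contains the
  laws for $\oplus$ by \ax{\alpha\oplus}, \ax{\lambda\oplus} and
  \ax{\rho\oplus}. It contains associativity of $\otimes$ by
  \ax{\alpha\otimes} and coassociativity, and the unit laws of
  $\otimes$ by Lemma~\ref{lem:unitor} and $\rho=\lambda\sigma$. So it
  is all of $\approx$.\qedhere
\end{itemize}
\end{proof}

\section{Adding the Unit}\label{app:unit}

Write $\one^k$ and $u^k$ for $k$ parallel copies, and put
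\[U=p(1_A\pa u):A\to A\oplus\one.\]
Its matrix sends $x$ to $\inn_1x$, and $\circ$ to $\circ+\inn_2*$.

\begin{lemma}\label{lem:ulin}
For functional $f,g$ from $A\pa\one^k$ to a color,
$(f+g)(1\pa u^k)=f(1\pa u^k)+g(1\pa u^k)$.
\end{lemma}
\begin{proof}
On $\one^3$ we have
\[(\rho\pa\rho)(1\pa\sigma\pa1)(1\pa1\pa\Delta)=\bar p\,\rho(p\pa1)\]
by Theorem~\ref{thm:fun}. Indeed, both sides send $(*,\circ,*)$ to
$(*,\circ)$, send $(\circ,*,*)$ to $(\circ,*)$, and vanish on the other
non-vacuum configurations. Precomposing with $u^3$ and using
\ax{\rho\otimes} gives $\Delta u=P(u\pa u)$. In
$\nabla(f\pa g)\Delta(1\pa u^k)$, each resulting $P$ joins an input of
$f$ to an input of $g$. It is absorbed as in the proof of
Proposition~\ref{prop:lin}.
\end{proof}

\begin{lemma}\label{lem:G}
For each color $A$ and $k\ge0$, there is a functional
$G_k:A\oplus\one\to A\pa\one^k$ with $G_kU=1\pa u^k$.
\end{lemma}
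\begin{proof}
Consider the functional diagrams $f$ from $A\pa\one^k$ to a color such
that $f(1\pa u^k)=gU$ for some functional $g$. This class is closed
under postcomposition by functional diagrams between colors. It
contains $0$ by \ax{10}. It is closed under sums by
Lemma~\ref{lem:ulin}, applied to both sides.

It contains the mirror $\bra x$ of each basis state, where
$x=(x_0,\dots,x_k)$. Indeed, \ax{10} and \ax{\rho\otimes} reduce
$\bra x(1\pa u^k)$ to $\bra{x_0}$ if $x_0\neq\circ$, and to
$\bar n\pa u$ otherwise. By Lemma~\ref{lem:null}(b), these are
$\bra{x_0}\pi_1U$ and $\pi_2U$.

By Proposition~\ref{prop:dec} and the mirror of
Proposition~\ref{prop:ev}, the diagram $m=m_{A\pa\one^k}$ is a sum of
diagrams $v\bra x$. Hence $m(1\pa u^k)=gU$ for some functional $g$.
Take $G_k=\bar mg$.
\end{proof}

By soundness, the matrix of $G_k$ is given by
\[\inn_1x\mapsto\sum_w(x,w),\qquad
\inn_2*\mapsto\sum_{w\neq\text{vacuum}}(\circ,w),\]
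where $w$ ranges over the configurations of $\one^k$.

\begin{proof}[Proof of Theorem~\ref{thm:full}]
As in Theorem~\ref{thm:fun}, we may assume that $d,e:A\to B$ with
$A,B$ colors. The PROP laws give $d=(1\pa\bar u^l)\,d_0\,(1\pa u^k)$
with $d_0$ functional. So $d=\bar UfU$, where $f=\bar G_ld_0G_k$ is
functional. Likewise $e=\bar Uf'U$.

Let $s$ and $s'$ be the \emph{corners} of $f$ and $f'$, that is, their
entries at $(\inn_2*,\inn_2*)$. The matrix of $\bar UfU$ is that of
$f$, with $\inn_2*$ read as the vacuum and $1$ added to the corner.
Thus $s+1=s'+1$, and all other entries of $f$ and $f'$ agree.

Define the functional diagram
\[g=f\iota_1\rho+\iota_1\pi_1f\iota_2(\bar n\pa1):A\pa\one\to B\oplus\one.\]
Its matrix sends $(x,\circ)$ to zero, $(x,*)$ to $\sem f(\inn_1x)$, and
$(\circ,*)$ to the $B$-component of $\sem f(\inn_2*)$. For $r\in R$,
let $c_r=C_r\,n=(1\pa\bar u[r])\Delta u$. By Lemma~\ref{lem:G},
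\begin{gather*}
\bar Ug(1\pa c_r)=\bar Uf_rU,\\
\text{where}\quad f_r=\bar G_2(\bar pg\pa[r])(1\pa\Delta)G_1.
\end{gather*}
The matrix of $(1\pa\Delta)G_1$ is
\begin{align*}
\inn_1x&\mapsto(x,\circ,\circ)+(x,*,\circ)+(x,\circ,*),\\
\inn_2*&\mapsto(\circ,*,\circ)+(\circ,\circ,*).
\end{align*}
Hence $f_r$ sends $\inn_1x$ to $\sem f(\inn_1x)$, and sends $\inn_2*$
to the $B$-component of $\sem f(\inn_2*)$ plus $r\inn_2*$. This is the
matrix of $f$ with its corner replaced by $r$. By
Theorem~\ref{thm:fun}, $f_s=f$ and $f_{s'}=f'$. Finally
\ax{\mathrm{Can}} gives $c_s=c_{s'}$, so
\[d=\bar Ug(1\pa c_s)=\bar Ug(1\pa c_{s'})=e.\qedhere\]
\end{proof}

\begin{thebibliography}{9}
\bibitem{sheets} C.~Comfort, A.~Delpeuch, and J.~Hedges, ``Sheet
diagrams for bimonoidal categories,'' arXiv:2010.13361, 2020.
\bibitem{tapes} F.~Bonchi, A.~Di Giorgio, and A.~Santamaria,
``Deconstructing the calculus of relations with tape diagrams,''
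arXiv:2210.09950, 2022.
\bibitem{worlds} K.~Chardonnet, M.~de Visme, B.~Valiron, and
R.~Vilmart, ``The Many-Worlds Calculus,'' arXiv:2206.10234, 2022.
\bibitem{TP} K.~Chardonnet, M.~de Visme, B.~Valiron, and R.~Vilmart,
``The Tensor-Plus Calculus,'' arXiv:2512.21965, 2025.
\bibitem{zw} A.~Hadzihasanovic, ``A diagrammatic axiomatisation for
qubit entanglement,'' arXiv:1501.07082, 2015.
\bibitem{zwmin} M.~de Visme and R.~Vilmart, ``Minimality in
finite-dimensional ZW-calculi,'' arXiv:2401.16225, 2024.
\bibitem{maclane} S.~Mac Lane, \emph{Categories for the Working
Mathematician}, 2nd~ed. Springer, 1998.
\bibitem{petric} Z.~Petri\'c and M.~Zeki\'c, ``Coherence for closed
categories with biproducts,'' arXiv:2001.09736, 2020.
\bibitem{sweedler} M.~E. Sweedler, \emph{Hopf Algebras}.
W.~A. Benjamin, 1969.
\end{thebibliography}

\end{document}
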